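\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\Pre}{\mathsf{PreOrd}}
\newcommand{\Par}{\mathsf{ParOrd}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\dd}{\mathbf d}

\title{Monotone-light factorizations of internal preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

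\begin{document}
\maketitle

\begin{abstract}
Let $\C$ be an exact category. We characterize the effective descent morphisms in the category $\Pre(\C)$ of internal preorders. We then show that the reflection onto internal partial orders induces a monotone-light factorization system if and only if every indiscrete preorder is an effective descent quotient of a partial order. This holds in every pretopos, and in the categories of monoids, semirings and convex spaces, which answers a question of Facchini, Finocchiaro and Gran. We determine the varieties of monoids and the locally finite varieties for which the factorization system exists. We also prove that a locally finite variety has a Taylor term if and only if all coverings for this reflection are trivial.
\end{abstract}

\noindent{\small\emph{Keywords:} internal preorders, Galois theory, monotone-light factorization system, effective descent, Taylor term.\\ \emph{2020 Mathematics Subject Classification:} 18E50, 18A32, 18F20, 08B05, 06F99.}

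\section*{Introduction}

For an exact category $\C$ \cite{Barr}, Facchini, Finocchiaro and Gran \cite{FFG} studied the reflection
\begin{equation}\label{adj}
\xymatrix@=30pt{ {\Pre(\C)\,} \ar@<1ex>[r]_-{^{\perp}}^-{F} & {\,\Par(\C)} \ar@<1ex>[l]^-U }
\end{equation}
of internal preorders onto internal partial orders, and proved that $F$ has stable units in the sense of \cite{CHK}. There is thus a factorization system $(\E,\M)$ on $\Pre(\C)$. The class $\E$ consists of the morphisms inverted by $F$. The class $\M$ consists of the \emph{trivial coverings}, whose naturality square for the unit is a pullback.

Following \cite{CJKP}, let $\E'$ be the class of morphisms all of whose pullbacks lie in $\E$. Let $\M^*$ be the class of \emph{coverings}, the morphisms whose pullback along some effective descent morphism lies in $\M$. We say that $\C$ has the \emph{monotone-light property} if $(\E',\M^*)$ is a factorization system. This property was proved in \cite{FFG} for $\C=\mathsf{Set}$, and a remark in Section 2 of that paper asks for an extension to other exact categories.

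We give a necessary and sufficient condition, valid in every exact category (Theorem \ref{main}): \emph{$\C$ has the monotone-light property if and only if each indiscrete preorder is the codomain of an effective descent morphism whose domain is a partial order.} The coverings are then exactly the morphisms with partially ordered fibres. Proposition \ref{descent} expresses effective descent in terms of relations in $\C$. We also sharpen the theorem on stable units, by determining the morphisms along which $F$ preserves all pullbacks (Proposition \ref{isofib}).

In Section 2 the condition is verified for all pretoposes and for many categories of algebras, in $\mathsf{Set}$ or in a Grothendieck topos. In Section 3 we find an obstruction to descent, and obtain three classifications. A non-trivial variety of monoids has the monotone-light property if and only if it contains $(\mathbb N,+)$ (Theorem \ref{monoids}). A locally finite variety has it if and only if its free preordered algebras on disjoint unions of three-element chains are antisymmetric (Theorem \ref{locfin}). Finally, a locally finite variety has only trivial coverings if and only if it has a Taylor term (Theorem \ref{taylor}).

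Covering every object by one of the reflective subcategory is an established way of obtaining monotone-light factorizations \cite{CJKP,Xarez,EG,FFG}, and our proof of sufficiency follows it. Gran and Michel \cite{GM} used it for preordered groups, which are not internal preorders in groups. Internal preorders in a pretopos were studied in \cite{BCG}, with the aim of constructing their stable category. Effective descent morphisms of preordered sets were characterized by Janelidze and Sobral \cite{JS}. Le Creurer \cite{LC} gave conditions for internal categories which are sufficient in general and necessary over suitable extensive categories. Lifting of composable pairs, the condition common to these works, is not necessary over an arbitrary exact category, and cannot replace effective descent in our theorem (Example \ref{example}).

\section{Descent and coverings in an exact category.}

Throughout this section $\C$ is exact. Arguments involving only finite limits and regular images are written with elements, as Barr's embedding theorem allows. Limits in $\Pre(\C)$ are those of $\C$, with the componentwise preorder.

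We write $\Delta$ and $\nabla$ for the discrete and the indiscrete relation, $Eq(f)$ for the kernel pair of $f$, and ${\sim_\rho}=\rho\wedge\rho^o$. The object of chains $a_0\,\rho\,a_1\,\rho\cdots\rho\,a_n$ is denoted by $\rho^{[n]}\le A^{n+1}$. A morphism $f\colon(A,\rho)\to(B,\sigma)$ is \emph{surjective} if it is a regular epimorphism in $\C$, and \emph{fully faithful} if $\rho=f^{-1}(\sigma)$. If $\theta\le{\sim_\rho}$ is an equivalence relation with quotient $q$, then $\theta\circ\rho\circ\theta=\rho$. Hence $q(\rho)$ is a preorder and $q\colon(A,\rho)\to(A/\theta,q(\rho))$ is surjective and fully faithful.

We use the following facts from \cite[Section 1]{FFG}.
\begin{itemize}
\item The unit $\pi_A$ of \eqref{adj} is the quotient by $\sim_\rho$.
\item $f\in\E$ if and only if $f$ is fully faithful and $F(f)$ is surjective.
\item $f\in\M$ if and only if, whenever $b\sim_\sigma f(a)$, there is a unique $a'\sim_\rho a$ with $f(a')=b$.
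\end{itemize}
In particular, morphisms between partial orders lie in $\M$, and a morphism $1_B\colon(B,\sigma')\to(B,\sigma)$ lies in $\M$ exactly when ${\sim_{\sigma'}}={\sim_\sigma}$.

Call $f$ an \emph{isofibration} if the element $a'$ in the last condition always exists, without being necessarily unique. Every morphism into a partial order is an isofibration, so the next result contains the stability of units. It is analogous to a classical property of fibrations of groupoids \cite{Brown}.

\begin{proposition}\label{isofib}
The reflector $F$ preserves all pullbacks along $f\colon(A,\rho)\to(B,\sigma)$ if and only if $f$ is an isofibration.
\end{proposition}
\begin{proof}
Let $P$ be the pullback of $f$ and $g\colon C\to B$, and let $\gamma\colon F(P)\to F(A)\times_{F(B)}F(C)$ be the comparison. The composite $\gamma\pi_P$ is fully faithful and its codomain is a partial order. Its kernel pair is therefore that of $\pi_P$, and $\gamma$ is a fully faithful monomorphism. So $\gamma$ is invertible exactly when it is surjective, that is, when $f(a)\sim g(c)$ implies $f(a')=g(c')$ for some $a'\sim a$ and $c'\sim c$. This holds if $f$ is an isofibration. For $g=1_B\colon(B,\Delta)\to(B,\sigma)$ it is the definition of an isofibration.
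\end{proof}

Let $p\colon(E,\tau)\to(B,\sigma)$ be a morphism, and write $T_n\le B^{n+1}$ for the image of $\tau^{[n]}$. Given an arrow $f\colon A\to B$ in $\C$, a \emph{$p$-relation} on $A$ is a reflexive relation $R\le f^{-1}(T_1)$ such that
\[
a\,R\,a',\quad a'\,R\,a'',\quad (fa,fa',fa'')\in T_2\quad\Longrightarrow\quad a\,R\,a''.
\]

\begin{proposition}\label{descent}
The morphism $p$ is an effective descent morphism in $\Pre(\C)$ if and only if it is surjective and, for every $f\colon A\to B$ in $\C$, the assignment
\begin{equation}\label{bij}
\rho\longmapsto\rho\wedge f^{-1}(T_1)
\end{equation}
is a bijection from the preorders $\rho\le f^{-1}(\sigma)$ on $A$ to the $p$-relations on $A$.
\end{proposition}
\begin{proof}
If $p$ is an effective descent morphism, then $p^*$ reflects isomorphisms. It inverts the inclusion of the image of $p$, so $p$ is surjective. We may therefore assume that $p$ is surjective. It is then an effective descent morphism in $\C$, because $\C$ is exact \cite{JST}.

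Thus a descent datum in $\Pre(\C)$ has, up to isomorphism, an underlying object $E\times_BA$ with the canonical action $d\cdot(e,a)=(d,a)$. The arrows between such underlying data are of the form $1\times h$. The remaining structure is a preorder $\chi$ on $E\times_BA$ making the projection to $E$ and the action monotone. If $R$ is the image of $\chi$ in $A\times A$, these two requirements say that
\[
(e,a)\,\chi\,(e',a')\iff e\,\tau\,e'\ \text{ and }\ a\,R\,a'.
\]
Then $R\le f^{-1}(T_1)$. Conversely, any $R\le f^{-1}(T_1)$ is the image of the relation $\chi$ defined by this formula. The relation $\chi$ is reflexive and transitive exactly when $R$ is a $p$-relation, and $1\times h$ is monotone exactly when $h$ preserves the $p$-relations. So the category of descent data is equivalent to the category of triples $(A,f,R)$, and the comparison functor is given by \eqref{bij}.

If this functor is an equivalence, then \eqref{bij} is injective by fullness, applied to $1_A$, and surjective by transport along an isomorphism. Conversely, suppose that \eqref{bij} is always bijective. Only fullness needs proof. Let $h\colon A\to A'$ be an arrow over $B$ that preserves the $p$-relations induced by $\rho$ and $\rho'$. The preorders $\rho\wedge h^{-1}(\rho')$ and $\rho$ have the same image under \eqref{bij}. They are therefore equal, and $h$ is monotone.
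\end{proof}

\begin{corollary}\label{tools}
Let $p\colon(E,\tau)\to(B,\sigma)$ be a morphism.
\begin{enumerate}
\item If $T_2=\sigma^{[2]}$, then $p$ is an effective descent morphism.
\item If $p=q\pi_E$ is an effective descent morphism, then so is $q$.
\item If $p$ is an effective descent morphism and $\sigma'\le\sigma$ is a preorder, then so is $p\colon(E,\tau\wedge p^{-1}(\sigma'))\to(B,\sigma')$.
\end{enumerate}
\end{corollary}
\begin{proof}
Both $T_0$ and $T_1$ are projections of $T_2$. In (a), therefore, $p$ is surjective, $T_1=\sigma$, and the $p$-relations are the preorders below $f^{-1}(\sigma)$. In (b), $p$ and $q$ have the same $T_2$. In (c), each $T_n$ is replaced by $T_n\wedge\sigma'^{[n]}$, so the new $p$-relations are the old ones lying below $f^{-1}(\sigma'\wedge T_1)$. The bijection \eqref{bij} preserves meets, hence is an order isomorphism, and it restricts to the preorders below $f^{-1}(\sigma')$.
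\end{proof}

Let $\LL$ be the class of morphisms $f\colon(A,\rho)\to(B,\sigma)$ with \emph{partially ordered fibres}, meaning that $Eq(f)\wedge{\sim_\rho}=\Delta$. The following proposition extends to all exact categories a factorization constructed for sets in \cite{FFG}.

\begin{proposition}\label{stable}
The class $\E'$ consists of the surjective fully faithful morphisms. The pair $(\E',\LL)$ is a pullback-stable factorization system, and $\M^*\subseteq\LL$.
\end{proposition}
\begin{proof}
Surjective fully faithful morphisms are pullback-stable and lie in $\E$. Conversely, let $f\in\E'$. It is fully faithful, and its pullback along $(B,\Delta)\to(B,\sigma)$ is $f\colon(A,\rho\wedge Eq(f))\to(B,\Delta)$. This morphism is inverted by $F$ and has a partial order as codomain, so it is surjective.

Any $f$ factors through the quotient by $Eq(f)\wedge{\sim_\rho}$. The first factor lies in $\E'$ and the second in $\LL$. For orthogonality, suppose that $mu=ve$ with $e\in\E'$ and $m\in\LL$. If $e(a)=e(a')$, then $a\sim a'$. Hence $u(a)\sim u(a')$ and $mu(a)=mu(a')$, which gives $u(a)=u(a')$. So $u=we$ for a unique $w$. It is monotone and satisfies $mw=v$, because $e$ is surjective and fully faithful.

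Finally, suppose that the pullback of $f$ along an effective descent morphism $p$ lies in $\M$. Let $a\sim a'$ with $f(a)=f(a')$, and choose $e$ with $p(e)=f(a)$. Then $(e,a)\sim(e,a')$ both lie over $e$, so $a=a'$.
\end{proof}

\begin{theorem}\label{main}
For an exact category $\C$ the following conditions are equivalent:
\begin{enumerate}
\item $(\E',\M^*)$ is a factorization system on $\Pre(\C)$;
\item the coverings are exactly the morphisms with partially ordered fibres;
\item every preorder is the codomain of an effective descent morphism whose domain is a partial order;
\item every indiscrete preorder $(B,\nabla)$ is the codomain of such a morphism.
\end{enumerate}
They hold whenever $\C$ has the following \emph{chain lifting property}:
\begin{itemize}
\item[\textup{(CL)}] for every object $B$ there are a partial order $(E,\tau)$ and an arrow $p\colon E\to B$ such that $\tau^{[2]}\to B^3$ is a regular epimorphism.
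\end{itemize}
\end{theorem}
\begin{proof}
$(a)\Leftrightarrow(b)$. This follows from Proposition \ref{stable}, since the left class of a factorization system determines the right class.

$(b)\Rightarrow(d)$. The morphism $(B,\Delta)\to(B,\nabla)$ lies in $\LL$, so its pullback along some effective descent morphism $p\colon(E,\tau)\to(B,\nabla)$ lies in $\M$. This pullback is $(E,\tau\wedge Eq(p))\to(E,\tau)$, and therefore ${\sim_\tau}\le Eq(p)$. Hence $p=q\pi_E$, and Corollary \ref{tools}(b) applies.

$(d)\Rightarrow(c)$. Apply Corollary \ref{tools}(c). A preorder contained in a partial order is a partial order.

$(c)\Rightarrow(b)$. Let $f\colon A\to B$ lie in $\LL$, and let $p\colon E\to B$ be as in (c). If $(e,a)\sim(e',a')$ in $E\times_BA$, then $e=e'$, so $f(a)=f(a')$ and $a=a'$. Thus $p^*(f)$ is a morphism of partial orders, and $f\in\M^*$.

Finally, (CL) implies (d) by Corollary \ref{tools}(a).
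\end{proof}

\subsection*{Goursat categories.}
In an exact Goursat category, or more generally an $n$-permutable one, all partial orders are discrete \cite[Section 1]{FFG}. If $(E,\Delta)\to(B,\nabla)$ is an effective descent morphism, then $T_1=\Delta$, and the injectivity of \eqref{bij} gives $\Delta=\nabla$ on $B$. Such a category therefore has the monotone-light property only when all its objects are subterminal.

\section{Categories with the monotone-light property.}

All varieties are finitary, and one-sorted except in Example \ref{example}. We call a partially ordered algebra $S$ \emph{strict} if its order is not discrete and each basic operation is strictly increasing in each variable. The construction below is modelled on the lexicographic one of \cite[Section 2]{FFG}, with $S$ in place of a three-element chain.

\begin{theorem}\label{strict}
Let $\V$ be a variety containing a strict algebra $S$. Let $\mathbb E$ be a pretopos which, if $S$ is infinite, has disjoint pullback-stable coproducts of families of cardinality at most $|S|$. Then the category $\V(\mathbb E)$ of $\V$-algebras in $\mathbb E$ satisfies \textup{(CL)}, and so has the monotone-light property.
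\end{theorem}
\begin{proof}
The category $\V(\mathbb E)$ is exact, with finite limits and regular images computed in $\mathbb E$. Replacing $S$ by the strict algebra $S\times S$, we may assume that $S$ contains a chain $s_0<s_1<s_2$.

The object $\underline S=\coprod_S1$ satisfies $\underline S^n=\coprod_{S^n}1$, so it is a $\V$-algebra in $\mathbb E$. Given an algebra $B$, let $E=\underline S\times B$, with its projection $p$ to $B$. In $E\times E=\coprod_{s,s'}B\times B$, consider the subobject $\tau$ whose $(s,s')$-summand is $\nabla_B$ if $s<s'$, is $\Delta_B$ if $s=s'$, and is $0$ otherwise. Summand by summand, one sees that $\tau$ is a partial order.

Let $\omega$ be a basic operation of arity $n$, and let $t_i\le t_i'$ in $S$ for $1\le i\le n$. If $t_i=t_i'$ for all $i$, then $\omega$ maps the corresponding summand $\Delta_B^n$ into $\Delta_B$. Otherwise $\omega(t_1,\dots,t_n)<\omega(t'_1,\dots,t'_n)$, and the target summand is $\nabla_B$. So $\tau$ is a subalgebra. Finally, the $(s_0,s_1,s_2)$-summand of $\tau^{[2]}$ is mapped isomorphically onto $B^3$.
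\end{proof}

\begin{corollary}\label{examples}
The following categories have the monotone-light property:
\begin{enumerate}
\item every pretopos, in particular every elementary topos;
\item $\V(\mathbb E)$, where $\mathbb E$ is a Grothendieck topos and $\V$ is defined by identities in which each variable occurs equally often on the two sides (for instance semigroups, monoids or commutative monoids);
\item convex spaces, with the operations $\lambda x+(1-\lambda)y$ for $0<\lambda<1$;
\item semirings and commutative semirings, with unit and absorbing zero.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a) take the empty signature and a finite chain $S$. For (b) take $S=\mathbb N$, interpreting each operation as the sum of its arguments. For (c) take $S=[0,1]$. For (d), let $E$ be the subsemiring $\{(0,0)\}\cup(\mathbb N_{>0}\times B)$ of $\mathbb N\times B$, with $(n,b)<(n',b')$ if and only if $n<n'$. Adding a fixed element preserves $<$. So does multiplying by a fixed element other than $(0,0)$, while multiplication by $(0,0)$ is constant. The order is thus compatible, and $(1,b_0)<(2,b_1)<(3,b_2)$ for all $b_j\in B$.
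\end{proof}

The condition (CL) is not necessary in Theorem \ref{main}.

\begin{example}\label{example}
Say that elements $x_1,\dots,x_r$ of a convex space \emph{overlap} if $x_i=\lambda z+(1-\lambda)w_i$ for some $z,w_1,\dots,w_r$ and $0<\lambda<1$. Let $\C$ be the two-sorted variety of triples $(X,Y,d)$, where $X$ is a convex space, $Y$ is a set with base point $0$, and $d\colon X\times X\to Y$ vanishes on overlapping pairs.

In a partial order in $\C$, if $x\le x'$, then $0=d(x,x)\le d(x,x')\le d(x',x')=0$. Take $X=[0,1]$ and $Y=\{0,1\}$, with $d(x,x')=1$ exactly when $\{x,x'\}=\{0,1\}$. The pair $(0,1)$ of $X$ does not lift to a comparable pair in any partial order, so (CL) fails.

Now let $B=(X,Y,d)$ be arbitrary, and let $K$ be the set of overlapping triples $(k_0,k_1,k_2)$ in $X$. Let $X'$ be the convex space of finitely supported probability measures on $K\times\{0,1,2\}$. Put $\mu\le\nu$ if $\mu$ and $\nu$ have the same marginal on $K$ and $\sum_{j\ge i}\mu(k,j)\le\sum_{j\ge i}\nu(k,j)$ for all $k$ and $i$. Let $Z\subseteq X'\times X'$ be the poset of pairs whose marginals have disjoint supports. Let $Y'$ be the disjoint union of $\{0\}$, of $Z$, and of a chain $(y,0)<(y,1)<(y,2)$ for each $y\in Y^3$. Define $d'$ to be the identity on $Z$ and $0$ elsewhere. Comparable measures have the same marginal, so $E=(X',Y',d')$ is a partial order in $\C$. Define $p\colon E\to B$ by
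\[
p(\mu)=\sum_{k,j}\mu(k,j)\,k_j,\qquad p(0)=0,\qquad p(\mu,\nu)=d(p\mu,p\nu),\qquad p(y,j)=y_j.
\]
Measures whose marginal supports have a common point have overlapping images. Hence $p$ is a homomorphism and $T_2=(K,Y^3)$.

We check Proposition \ref{descent} for $p\colon E\to(B,\nabla)$. Let $f\colon A\to B$ be given. In the first sort, $a\,\rho\,a'$ implies $a\,\rho\,\frac{a+a'}2\,\rho\,a'$, and both of these pairs overlap. So each preorder $\rho$ is the transitive closure of $\rho\wedge f^{-1}(T_1)$, and \eqref{bij} is injective.

Let $R$ be a $p$-relation. It is transitive in the second sort. In the first sort, suppose that $a_0\,R\,a_1\,R\cdots R\,a_n$ and that $fa_0,fa_n$ overlap, and put $m=\frac{a_0+a_n}2$. The triples $(a_0,\frac{a_0+a_i}2,\frac{a_0+a_{i+1}}2)$ overlap, so induction gives $a_0\,R\,m$. The triples $(m,\frac{a_i+a_n}2,\frac{a_{i+1}+a_n}2)$ give $m\,R\,a_n$ in the same way. Since $(fa_0,fm,fa_n)\in K$, we get $a_0\,R\,a_n$. Thus $R$ is the image under \eqref{bij} of its transitive closure. By Theorem \ref{main}, $\C$ has the monotone-light property.
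\end{example}

\subsection*{Topological interpretation.}
Compact Hausdorff spaces form a pretopos. Its internal preorders are the closed preorders, and its internal partial orders are Nachbin's compact ordered spaces. By Corollary \ref{examples}(a), a continuous monotone map of such preordered spaces is a covering if and only if each of its fibres is a compact ordered space. Every continuous monotone map is, in an essentially unique way, an order-reflecting continuous monotone surjection followed by a covering.

\section{Obstructions and classification in varieties.}

In this section $\V$ is a variety and $p\colon(E,\tau)\to(B,\sigma)$ is an effective descent morphism in $\Pre(\V)$. We use freely that the transitive closure of a compatible reflexive relation is compatible.

The algebras $T_n$ form a simplicial object in $\V$. Let $\Pi$ be the fundamental category of its underlying simplicial set. The objects of $\Pi$ are the elements of $B$. Its arrows are generated by $[x,y]\colon x\to y$ for $(x,y)\in T_1$, subject to $[x,x]=1_x$ and to $[x,y][y,z]=[x,z]$ for $(x,y,z)\in T_2$; here composition is written from left to right. The fundamental category functor preserves finite products \cite[Lemma 18.1.1]{Riehl}. Consequently $\Pi$ is an internal category in $\V$, and $\Pi^k$ has the analogous presentation, with $T_1$ and $T_2$ read coordinatewise on $B^k$.

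\begin{lemma}\label{paths}
If $x\sim_\sigma y$, there is exactly one arrow $x\to y$ in $\Pi$.
\end{lemma}
\begin{proof}
For $f=1_B$, the transitive closure of $T_1$ and $\sigma$ have the same image under \eqref{bij}, so they are equal. There are thus arrows $x\to y$ and $y\to x$, and it suffices to show that every endomorphism is an identity.

Let $A$ be the algebra of arrows of $\Pi$, and $f\colon A\to B$ the codomain map. The pairs $(\alpha,\alpha[f\alpha,z])$ with $(f\alpha,z)\in T_1$ form a subalgebra $R$ of $A\times A$. The defining relations of $\Pi$ show that $R$ is a $p$-relation. Hence $R=\rho\wedge f^{-1}(T_1)$ for some preorder $\rho$. If $\alpha\colon x\to x$, then $1_x\,\rho\,\alpha$ by transitivity. Since $(x,x)\in T_1$, we get $1_x\,R\,\alpha$, that is, $\alpha=[x,x]=1_x$.
\end{proof}

\begin{lemma}\label{rigid}
Let $C$ be a $\sim_\sigma$-class and $D=p^{-1}(C)$. Let $\varphi\colon S\to M$ be a semigroup homomorphism from a partially ordered semigroup to a monoid. Let $G\colon D^k\to S$ be monotone, and let $g\colon C^k\to M$ satisfy $gp=\varphi G$. Suppose that $G(d)^{2N}=G(d)^N$ for some $N\ge2$ and all $d$. If $g$ takes the value $1$, then $g$ is constant.
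\end{lemma}
\begin{proof}
Put $H(d)=G(d)^N$ and $h(x)=g(x)^N$; all these elements are idempotent. If $d\le d'\le d''$ in $D^k$, then
\[
H(d)H(d'')=H(d)H(d)H(d'')\le H(d)H(d')H(d'')\le H(d)H(d'')H(d'')=H(d)H(d'').
\]
By antisymmetry, $h(x)h(y)h(z)=h(x)h(z)$ whenever $(x,y,z)$ lies coordinatewise in $T_2$. A $T_1$-path $x_0,\dots,x_n$ with endpoints in $C^k$ stays in $C^k$. So the product $h(x_0)\cdots h(x_n)$ depends only on the arrow of $\Pi^k$ represented by the path.

Suppose that $g(x)=1$, and let $y\in C^k$. By Lemma \ref{paths} there is a loop at $x$ through $y$, and it represents the identity. Its product is therefore $h(x)=1$. Now an idempotent $e$ with $ew=1$ satisfies $e=eew=1$. By induction, all factors in a product of idempotents equal to $1$ are equal to $1$. Hence $h(y)=1$ for all $y$.

For $d\le d'$ we also have
\[
H(d)H(d')=H(d)G(d)^NH(d')\le H(d)G(d')G(d)^{N-1}H(d')\le H(d)G(d')^NH(d')=H(d)H(d').
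\]
Applying $\varphi$ gives $g(y')g(y)^{N-1}=1$ for every $T_1$-edge $(y,y')$ in $C^k$. As $g(y)^N=1$, this says that $g(y')=g(y)$. Any two points of $C^k$ are joined by a path, so $g$ is constant.
\end{proof}

\begin{theorem}\label{monoids}
A non-trivial variety of monoids has the monotone-light property if and only if it contains $(\mathbb N,+)$.
\end{theorem}
\begin{proof}
The monoid $\mathbb N$ is strict, so Theorem \ref{strict} gives sufficiency. If $\mathbb N\notin\V$, the free algebra on one generator is finite, and $\V$ satisfies an identity $x^{2N}=x^N$ with $N\ge2$. Suppose that $p\colon E\to(B,\nabla)$ is an effective descent morphism with $E$ a partial order. Apply Lemma \ref{rigid} with $\varphi=p$, $k=1$, and $G$, $g$ the identity maps. It shows that $B$ is trivial. So Theorem \ref{main}(d) fails for every non-trivial $B$.
\end{proof}

\subsection*{Locally finite varieties.}
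A term $t$ is \emph{idempotent} if $t(x,\dots,x)=x$ holds in $\V$. Congruence classes are closed under idempotent terms. If $t$ is $n$-ary and idempotent, and $C$ is a subset of an algebra closed under $t$, let $\kappa_i$ be the equivalence relation on $C$ generated by the pairs
\[
\big(t(c_1,\dots,c_n),\,c_i\big),\qquad c_1,\dots,c_n\in C.
\]
Each $\kappa_i$ is compatible with $t$ and is preserved by homomorphisms.

The next proof uses idempotent powers of polynomials that differ only in their parameters. This device comes from tame congruence theory \cite{HM,KK}, although no theorem of that theory is needed.

\begin{proposition}\label{decomp}
Suppose that $\V$ is locally finite and that $(E,\tau)$ is a partial order. For every idempotent term $t$ and every $\sim_\sigma$-class $C$, one has $\kappa_1\wedge\dots\wedge\kappa_n=\Delta$ on $C$.
\end{proposition}
\begin{proof}
Let $u(\x,w)$ be an idempotent term, where $\x$ is a $k$-tuple of variables, and write $u_\x$ for the map $w\mapsto u(\x,w)$. The free algebra on $k+1$ generators is finite, so $u_\x^{2N}=u_\x^N$ holds throughout $\V$ for some $N\ge2$. Put $e_\x=u_\x^N$. We first prove that
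\begin{equation}\label{twin}
e_\x u_\y=e_\x\quad\text{on $C$, for all }\x,\y\in C^k.
\end{equation}

Fix $\x$ and a lift $\dd\in D^k$, where $D=p^{-1}(C)$. Let $S$ be the semigroup of monotone maps $s\colon D\to D$ that preserve $Eq(p)$ and satisfy $s=e_\dd se_\dd$. It is partially ordered pointwise. Let $M$ be the monoid of maps $s\colon C\to C$ with $s=e_\x se_\x$, whose unit is $e_\x$. Let $\varphi\colon S\to M$ send a map to the one it induces on $C$. Define
\[
G(\dd_1,\dots,\dd_{2N})=e_\dd u_{\dd_1}\cdots u_{\dd_{2N}}e_\dd,\qquad g(\y_1,\dots,\y_{2N})=e_\x u_{\y_1}\cdots u_{\y_{2N}}e_\x.
\]
The map $G$ is monotone. Its values are given by a single term with parameters, so they become idempotent when raised to a common power. Since $g(\x,\dots,\x)=e_\x$, Lemma \ref{rigid} yields
\[
e_\x u_{\y_1}\cdots u_{\y_{2N}}e_\x=e_\x\quad\text{for all }\x,\y_1,\dots,\y_{2N}\in C^k.
\]
In particular $e_\z e_\x e_\z=e_\z$ for all $\x,\z\in C^k$. With $s=u_\y u_\z^{N-1}$ we obtain
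\[
e_\x se_\z=(e_\x se_\z e_\x)e_\z=e_\x e_\z.
\]
Evaluate this at $w\in C$, with $\z=(w,\dots,w)$. Then $u_\z(w)=w$, and \eqref{twin} follows.

Now suppose that $a\,\kappa_i\,b$ for all $i$. We may assume that $n\ge2$. Choose a finite subset $C_0\subseteq C$, closed under $t$, containing $a$, $b$ and the witnesses of these relations. From now on we compute the $\kappa_i$ in $C_0$, and write $\kappa$ for their intersection. An \emph{$i$-translation} is a map $C_0\to C_0$ obtained by fixing in $C_0$ all arguments of $t$ except the $i$-th.

Let $h=h_1\cdots h_r$ be a composite of translations with $h^2=h$, where $h_1$ is an $i$-translation. Giving each $h_j$ its own parameter variables, we can write $h$ as the restriction of some $u_\x$ as above. Then $h=h^N$ is also the restriction of $e_\x$. Given $c_1,\dots,c_n\in C_0$, define $\y$ by giving $h_1$ the parameters $c_j$ with $j\ne i$, and setting all other parameters equal to $c_i$. Then $u_\y(c_i)=t(c_1,\dots,c_n)$, and \eqref{twin} gives $h(t(c_1,\dots,c_n))=h(c_i)$. So $h$ is constant on $\kappa_i$-classes, hence on $\kappa$-classes.

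By Ramsey's theorem there is an $m$ such that, in every composite of $m$ maps $C_0\to C_0$, some non-empty block of consecutive factors has an idempotent composite. (Colour each interval of indices by its composite, and take a monochromatic triangle.) Translations preserve $\kappa$, so every composite of $m$ translations identifies $a$ and $b$. Let $t^{(m)}$ be the term obtained by nesting $t$ to depth $m$, with $n^m$ distinct variables. Changing its arguments one at a time gives $a=t^{(m)}(a,\dots,a)=t^{(m)}(b,\dots,b)=b$.
\end{proof}

The \emph{free preordered algebra} on a poset $P$ is the free algebra on the set $P$, with the least compatible preorder containing the order of $P$. This preorder is the transitive closure of the subalgebra of the square generated by the order of $P$.

\begin{theorem}\label{locfin}
For a locally finite variety $\V$ the following conditions are equivalent:
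\begin{enumerate}
\item $\V$ has the monotone-light property;
\item $\V$ satisfies \textup{(CL)};
\item the free preordered algebra on any disjoint union of three-element chains is a partial order.
\end{enumerate}
\end{theorem}
\begin{proof}
$(c)\Rightarrow(b)$. Take one chain for each triple in $B^3$, and map it to that triple.

$(b)\Rightarrow(c)$. Apply (CL) to the underlying algebra $B$ of the free preordered algebra, and lift each generating chain to a chain in $E$. This defines a monotone section of $p$. So $B$ admits a monotone injection into a partial order.

$(b)\Rightarrow(a)$ is part of Theorem \ref{main}.

$(a)\Rightarrow(b)$. There are finitely many idempotent $5$-ary terms up to equivalence. Nesting them, with distinct variables, gives an idempotent term $t$, of arity $n$ say, from which each of them is obtained by identifying variables. Let $p\colon(E,\tau)\to(B,\nabla)$ be an effective descent morphism with $E$ a partial order. By Proposition \ref{decomp}, $\bigwedge_i\kappa_i=\Delta$ on $B$. This has the following consequence.
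\begin{itemize}
\item[$(*)$] Let $\mathbf b\in B^{r+1}$. If for each $i$ some $\beta^i\in T_r$ is coordinatewise $\kappa_i$-related to $\mathbf b$, then $\mathbf b=t(\beta^1,\dots,\beta^n)\in T_r$.
\end{itemize}

Let $b_0,b_1,b_2\in B$. Let $A$ be free on $x_0,x_1,x_2$, and define $f\colon A\to B$ by $f(x_j)=b_j$. Let $R_0\le A\times A$ be generated by the five pairs
\[
(x_0,x_0),\quad(x_1,x_1),\quad(x_2,x_2),\quad(x_0,x_1),\quad(x_1,x_2),
\]
and let $\rho$ be its transitive closure. Let $I\subseteq A$ be the set of elements given by idempotent terms. It is a class of the congruence identifying all the generators, and this congruence contains $\rho$. So $I$ is closed under $\rho$ and $\rho^o$.

Fix $i$. If two distinct generators are $\kappa_i$-related in $A$, then $\kappa_i=\nabla$ on $B$, and any $\beta^i\in T_r$ will serve in $(*)$. Assume that this is not the case. Each $a\in I$ is a value of $t$ at generators, so it is $\kappa_i$-related to exactly one generator $x_{c(a)}$. Likewise each $(a,a')\in R_0\cap I^2$ is a value of $t$ at the five pairs above, so $c(a')-c(a)\in\{0,1\}$. In particular $c$ is monotone for $\rho$.

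By the injectivity of \eqref{bij}, $\rho$ is the transitive closure of $\rho\wedge f^{-1}(T_1)$. A path from $x_0$ to $x_1$ in this relation has a step with $c$-values $(0,1)$. Its image under $f$ is a pair in $T_1$ that is $\kappa_i$-related to $(b_0,b_1)$. By $(*)$, $(b_0,b_1)\in T_1$. Thus $T_1=B^2$, and so every $p$-relation is a preorder.

Now define
\[
R_{m+1}=\{(a,a'')\mid a\,R_m\,a'\,R_m\,a''\text{ and }(fa,fa',fa'')\in T_2\text{ for some }a'\}.
\]
These are subalgebras of $\rho$. They increase with $m$, because $T_1=B^2$ implies that $T_2$ contains all triples $(b,b,b')$. Their union is a $p$-relation, so it is transitive and contains $(x_0,x_2)$. Let $m$ be least such that $R_m$ contains a pair $(a,a'')\in I^2$ with $c$-values $(0,2)$. Then $m>0$, and by minimality the intermediate element $a'$ has $c(a')=1$. So $(fa,fa',fa'')\in T_2$ is $\kappa_i$-related to $(b_0,b_1,b_2)$. By $(*)$, $T_2=B^3$.
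\end{proof}

An idempotent term $t$ is a \emph{Taylor term} if, for each $i$, it satisfies an identity $t(v_1,\dots,v_n)=t(w_1,\dots,w_n)$ in two variables $x,y$, with $v_i=x$ and $w_i=y$. By Taylor's theorem (\cite{Taylor}; see also the introduction of \cite{BGMZ}), a variety has no Taylor term if and only if its clone of idempotent terms has a homomorphism to the clone of projections. In \cite{BGMZ} Taylor varieties are characterized through compatible reflexive digraphs. The following characterization is of a Galois-theoretic kind.

\begin{theorem}\label{taylor}
If every covering in $\Pre(\V)$ is trivial, then $\V$ has a Taylor term. The converse holds when $\V$ is locally finite.
\end{theorem}
\begin{proof}
For a surjective morphism $p\colon(E,\tau)\to(B,\sigma)$, let $\theta_p$ be the transitive closure of $p({\sim_\tau})$. It is a congruence contained in $\sim_\sigma$.

Suppose that $\V$ has no Taylor term. Let $B$ be free on $x,y$, and let $\sigma$ be the congruence identifying $x$ and $y$. Let $P=\{x_j,y_j\mid0\le j\le4\}$, where one element is strictly below another exactly when its index is smaller. Let $(E,\tau)$ be the free preordered algebra on $P$, and let $p$ erase the indices. If binary terms $b_0,b_1,b_2$ are $\sigma$-related, then for $j=0,1$
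\[
b_j(x_{2j},y_{2j})\le b_j(x_{2j+1},x_{2j+1})=b_{j+1}(x_{2j+1},x_{2j+1})\le b_{j+1}(x_{2j+2},y_{2j+2}).
\]
So $T_2=\sigma^{[2]}$, and $p$ is an effective descent morphism.

A homomorphism to the clone of projections assigns a generator $c(e)$ to each element $e$ of a free algebra that is given by an idempotent term. This assignment fixes generators and is natural in the set of generators. Such elements of $E$ form a set closed under $\tau$ and $\tau^o$, on which $c$ is a monotone map to $P$. Since $P$ is antisymmetric, $e\sim_\tau e'$ implies $c(e)=c(e')$, and hence $c(pe)=c(pe')$. Therefore $(x,y)\notin\theta_p$, and $1_B\colon(B,\theta_p)\to(B,\sigma)$ is not a trivial covering. Its pullback along $p$ is $(E,\tau\wedge p^{-1}(\theta_p))\to(E,\tau)$, which lies in $\M$ because ${\sim_\tau}\le p^{-1}(\theta_p)$. So it is a non-trivial covering.

Conversely, let $\V$ be locally finite with a Taylor term $t$. Let $f\colon(A,\rho)\to(B,\sigma)$ be a covering, with $p^*(f)\in\M$ for an effective descent morphism $p\colon(E,\tau)\to(B,\sigma)$. The quotient $q\colon(B,\sigma)\to(B/\theta_p,q(\sigma))$ is surjective and fully faithful, so it is an effective descent morphism by Corollary \ref{tools}(a). In a category with pullbacks and coequalizers, such as $\Pre(\V)$, effective descent morphisms are closed under composition \cite{RST,JST}. Hence $qp$ is one. It factors through $\pi_E$, so by Corollary \ref{tools}(b) the induced morphism $F(E)\to B/\theta_p$ is one as well.

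The Taylor identities give $\kappa_i=\nabla$ for all $i$, on any set closed under $t$. By Proposition \ref{decomp}, every $\sim_{q(\sigma)}$-class is a singleton, that is, $\theta_p={\sim_\sigma}$.

If $e\sim_\tau e'$ and $f(a)=p(e)$, then $p^*(f)\in\M$ provides an $a'\sim_\rho a$ with $f(a')=p(e')$. Iterating along $\theta_p={\sim_\sigma}$, we see that $f$ is an isofibration. The lifts are unique because $f\in\LL$. Thus $f\in\M$.
\end{proof}

\begin{corollary}\label{fails}
No non-trivial locally finite variety with a Taylor term has the monotone-light property. In particular, the property fails for semilattices and for distributive lattices.
\end{corollary}
\begin{proof}
If $B$ has at least two elements, then $(B,\Delta)\to(B,\nabla)$ lies in $\LL$ but not in $\M=\M^*$. In both examples $x\wedge y$ is a Taylor term.
\end{proof}

\begin{remark}
Local finiteness cannot be dropped from Corollary \ref{fails}, or from the converse in Theorem \ref{taylor}. Convex spaces have the Taylor term $\frac12x+\frac12y$, and they have the monotone-light property by Corollary \ref{examples}.

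A locally finite variety can also have non-trivial coverings without having the monotone-light property. An example is the variety of commutative semigroups with zero satisfying $x^2=0$. Its only idempotent terms are the variables, so it has no Taylor term. On the other hand $x\le y$ forces $0=x^2\le xy\le y^2=0$, whereas $xy\neq0$ in the free algebra. So Theorem \ref{locfin}(c) fails.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Barr} M. Barr, Exact categories, in: \emph{Exact Categories and Categories of Sheaves}, Lecture Notes in Math. 236, Springer, 1971, 1--120.

\bibitem{BGMZ} B. Bodor, G. Gyenizse, M. Mar\'oti and L. Z\'adori, Taylor is prime, arXiv:2307.12902.

\bibitem{BCG} F. Borceux, F. Campanini and M. Gran, The stable category of preorders in a pretopos I: general theory, arXiv:2201.05992.

\bibitem{Brown} R. Brown, Fibrations of groupoids, \emph{J. Algebra} 15 (1970), 103--132.

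\bibitem{CJKP} A. Carboni, G. Janelidze, G. M. Kelly and R. Par\'e, On localization and stabilization for factorization systems, \emph{Appl. Categ. Structures} 5 (1997), 1--58.

\bibitem{CHK} C. Cassidy, M. H\'ebert and G. M. Kelly, Reflective subcategories, localizations and factorization systems, \emph{J. Austral. Math. Soc. Ser. A} 38 (1985), 287--329.

\bibitem{EG} T. Everaert and M. Gran, Monotone-light factorisation systems and torsion theories, \emph{Bull. Sci. Math.} 137 (2013), 996--1006.

\bibitem{FFG} A. Facchini, C. Finocchiaro and M. Gran, A new Galois structure in the category of internal preorders, \emph{Theory Appl. Categ.} 35 (2020), 326--349; arXiv:1909.08826.

\bibitem{GM} M. Gran and A. Michel, Torsion theories and coverings of preordered groups, \emph{Algebra Universalis} 82 (2021); arXiv:2005.07937.

\bibitem{HM} D. Hobby and R. McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.

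\bibitem{JS} G. Janelidze and M. Sobral, Finite preorders and topological descent I, \emph{J. Pure Appl. Algebra} 175 (2002), 187--205.

\bibitem{JST} G. Janelidze, M. Sobral and W. Tholen, Beyond Barr exactness: effective descent morphisms, in: \emph{Categorical Foundations}, Cambridge Univ. Press, 2004, 359--405.

\bibitem{KK} K. A. Kearnes and E. W. Kiss, Finite algebras of finite complexity, \emph{Discrete Math.} 207 (1999), 89--135.

\bibitem{LC} I. Le Creurer, \emph{Descent of Internal Categories}, PhD thesis, Universit\'e catholique de Louvain, 1999.

\bibitem{RST} J. Reiterman, M. Sobral and W. Tholen, Composites of effective descent maps, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 34 (1993), 193--207.

\bibitem{Riehl} E. Riehl, \emph{Categorical Homotopy Theory}, Cambridge Univ. Press, 2014.

\bibitem{Taylor} W. Taylor, Varieties obeying homotopy laws, \emph{Canad. J. Math.} 29 (1977), 498--527.

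\bibitem{Xarez} J. J. Xarez, Internal monotone-light factorization for categories via preorders, \emph{Theory Appl. Categ.} 13 (2004), 235--251.

\end{thebibliography}

\end{document}
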